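# Decoupling random interlacements without a volume factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decoupling inequality of Popov and Teixeira for two subsets of $\mathbb Z^d$ at distance $s$, the smaller of diameter $r$, has error $C(r+s)^d\exp(-c\varepsilon^2us^{d-2})$. We remove the prefactor. On every transient weighted graph and for arbitrary disjoint sets, sprinkling from level $u$ to level $v$ gives the error $\exp(-(\sqrt v-\sqrt u)^2/\kappa)$, where $\kappa$ is the supremum of the Green function between the sets. A version for any number of sets has the best possible constant in the exponent. For the Popov–Teixeira coupling we reduce the prefactor to a covering number, and show that it cannot be dropped there. We also prove that the order $\varepsilon^2us^{d-2}$ is optimal.

## 1. Introduction

### 1.1 Setting

Let $V$ be a connected, locally finite, transient graph with symmetric weights $w_{xy}$, and put $w_x=\sum_yw_{xy}$. Let $P_x$ be the law of the walk $(X_k)$ with transition probabilities $p(x,y)=w_{xy}/w_x$. Write $H_K$ and $\widetilde H_K$ for the first time $k\ge0$, respectively $k\ge1$, at which $X_k\in K$. For finite $K$, set
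$$g(x,y)=\frac1{w_y}\sum_{k\ge0}P_x(X_k=y),\qquad e_K(x)=w_xP_x(\widetilde H_K=\infty)1_K(x),\qquad \operatorname{cap}(K)=\sum_xe_K(x).$$
The function $g$ is symmetric, and
$$\sum_yg(x,y)e_K(y)=P_x(H_K<\infty).\tag{1}$$
On $\mathbb Z^d$, $d\ge3$, we take $w_{xy}=1/(2d)$.

The interlacement process [14, 17] is a Poisson process of labelled trajectories. The trajectories meeting a finite set $K$, viewed from their first visit to $K$, form a Poisson process of intensity $P_{e_K}\otimes du$. Let $\ell^u_x\in\mathbb N=\{0,1,\dots\}$ count the visits to $x$ by trajectories with label at most $u$. Let $\mathcal I^u=\{x:\ell^u_x>0\}$, and write $\mathbb E^uf=\mathbb Ef(\ell^u)$.

A *monotone observable on $A$* is a measurable function $f:\mathbb N^A\to[0,1]$ that is increasing (sign $\sigma=1$) or decreasing (sign $\sigma=-1$). Monotone functions of $\mathcal I^u\cap A$ are examples. Given $u$, a level $v>0$ is *favourable* for $f$ if $\sigma(v-u)>0$, and *unfavourable* if $\sigma(v-u)<0$.

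### 1.2 Previous results

Improving on Sznitman [14, 15], Popov and Teixeira [12, Theorem 1.1] proved the following. Let $A_1,A_2\subset\mathbb Z^d$ be at distance $s$, and let $r<\infty$ be the smaller diameter. For increasing functions $f_i$ of the trace on $A_i$,
$$\mathbb E^u[f_1f_2]\le\mathbb E^{(1+\varepsilon)u}f_1\;\mathbb E^{(1+\varepsilon)u}f_2+C(r+s)^de^{-c\varepsilon^2us^{d-2}}.\tag{2}$$
The same holds for decreasing functions with $1-\varepsilon$ in place of $1+\varepsilon$. They deduce (2) from a coupling with the same error [12, Theorem 2.1].

To my knowledge, these remain the best bounds for general pairs of sets. Later work goes in three directions.

- Drewitz, Prévost and Rodriguez [4, Theorem 2.4] extended (2) to graphs with two-sided polynomial bounds on volume and Green function, under an additional separation assumption. Such bounds exclude, for example, supercritical percolation clusters [3].
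- Sznitman [16], Prévost [13, Section 3], and Goswami, Rodriguez and Shulzhenko [5] decouple many boxes whose mutual distances are a large multiple of their size. In that geometry the polynomial prefactor can be avoided [13], and the cost $(\sqrt v-\sqrt u)^2$ times a capacity appears asymptotically.
- Alves and Popov [1] proved a conditional inequality, and de Bernardini, Gallesco and Popov [2] an inequality without sprinkling. These are statements of a different kind, and we do not improve them.

The analogue of (2) for the Gaussian free field [11] also has a volume factor. For general Gaussian vectors, Muirhead [10] obtained an error independent of the size of the sets, but it is only polynomially small. He asked whether it can be made exponentially small.

### 1.3 New results

For disjoint nonempty sets $A_i\subset V$, put
$$\kappa_{ij}=\sup\{g(x,y):x\in A_i,\ y\in A_j\},\qquad i\ne j.$$
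We assume these numbers are finite. All the sets may be infinite.

**Theorem 1.** *Let $f_1,f_2$ be monotone observables on disjoint subsets $A_1,A_2$ of a transient weighted graph. Let $u,v_1,v_2>0$ and*
$$\eta=\exp\Big(-\frac{|\sqrt{v_1}-\sqrt u|\,|\sqrt{v_2}-\sqrt u|}{\kappa_{12}}\Big).$$
*If each $v_i$ is favourable for $f_i$, then*
$$\mathbb E^u[f_1f_2]\le\mathbb E^{v_1}f_1\;\mathbb E^{v_2}f_2+\eta.$$
*If each $v_i$ is unfavourable, then $\mathbb E^u[f_1f_2]\ge\mathbb E^{v_1}f_1\,\mathbb E^{v_2}f_2-\eta$.*

On $\mathbb Z^d$ we have $g(x,y)\le C_d|x-y|^{2-d}$. Also $(\sqrt{1\pm\varepsilon}-1)^2\ge\varepsilon^2/6$ for $\varepsilon\in(0,1)$. So the error in (2) can be replaced by
$$\exp\big(-\varepsilon^2us^{d-2}/(6C_d)\big),$$
whatever the sizes of the sets. For instance, they may be two half-spaces.

Theorem 1 follows from a stronger statement, in which the errors sit inside the product.

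**Theorem 2.** *Let $f_1,\dots,f_n$ be monotone observables, of arbitrary signs, on disjoint sets $A_1,\dots,A_n$. Let $u,v_i>0$ and $\delta_i=|\sqrt{v_i}-\sqrt u|$. Suppose that $\mu_1,\dots,\mu_n>0$ satisfy*
$$\sum_{j\ne i}\kappa_{ij}\mu_j\le\delta_i\qquad\text{for all }i.$$
*Put $\eta_i=e^{-\mu_i\delta_i}$ and $\hat f_i=\eta_i+(1-\eta_i)f_i$.*

*(a) If each $v_i$ is favourable for $f_i$, then $\mathbb E^u\prod_if_i\le\prod_i\mathbb E^{v_i}\hat f_i$.*

*(b) If each $v_i$ is unfavourable for $f_i$, then $\mathbb E^u\prod_i\hat f_i\ge\prod_i\mathbb E^{v_i}f_i$.*

In particular, if one level $v$ is favourable for all the $f_i$, then
$$\mathbb E^u\prod_{i=1}^nf_i\le\prod_{i=1}^n\Big(\mathbb E^vf_i+e^{-(\sqrt v-\sqrt u)^2/\bar\kappa}\Big),\qquad\bar\kappa=\max_i\sum_{j\ne i}\kappa_{ij}.\tag{3}$$

Next we improve the coupling itself.

**Theorem 3.** *Let $A_1,A_2\subset\mathbb Z^d$ be at distance at least $s\ge1$, and suppose $A_1$ is covered by $N$ balls of radius $s$. For $u>0$ and $\varepsilon\in(0,1)$, one can couple $\mathcal I^u$ with two independent interlacement processes $\mathcal I_1,\mathcal I_2$ so that*
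$$\mathcal I_i^{(1-\varepsilon)u}\cap A_i\subset\mathcal I^u\cap A_i\subset\mathcal I_i^{(1+\varepsilon)u},\qquad i=1,2,\tag{4}$$
*with probability at least $1-CNe^{-c\varepsilon^2us^{d-2}}$. The constants depend only on $d$.*

One can always take $N\le C(1+r/s)^d$, so this gains a factor of order at least $s^d$ over [12]. The next theorem shows in what sense these results are optimal.

**Theorem 4.** *Fix $d\ge3$ and $u_0>0$. There are $c,C>0$ such that (a) and (b) hold whenever $u\le u_0$, $0<\varepsilon\le c$, $s\ge1$ and $us^{d-2}\ge C$. Put $q=\exp(-C(1+\varepsilon^2us^{d-2}))$.*

*(a) There are finite $A_1,A_2\subset\mathbb Z^d$ at distance at least $s$, and decreasing $[0,1]$-valued functions $f_i$ of the trace on $A_i$, with*
$$\mathbb E^u[f_1f_2]\ge\mathbb E^{(1-\varepsilon)u}f_1\;\mathbb E^{(1-\varepsilon)u}f_2+q.$$

*(b) There are sets as in Theorem 3, with $N\le1/q$, for which (4) fails with probability at least $1/2$ under every coupling.*

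*(c) Fix any ratio $v/u=\alpha\ne1$. If (3) holds on $\mathbb Z^3$ for all $u$ with the exponent multiplied by a constant $\gamma$, then $\gamma\le1$.*

Part (a) answers the questions in [12, Remark 3.3]. The power $s^{d-2}$ is sharp, and the error need not tend to zero when $\varepsilon=O(s^{-(d-2)/2})$. Part (b) shows that Theorem 1 cannot be obtained from a coupling of the form (4). Section 5 uses our method to answer Muirhead's question.

The proof of Theorem 2 uses a supermartingale along a single trajectory. Working with the level at which a monotone event first occurs is inspired by Muirhead's use of thresholds [10]. Theorem 3 uses the soft local times of [12] and, as in [4], the Harnack inequality in place of smoothing.

## 2. Proof of Theorems 1 and 2

Until Section 2.4, the $A_i$ are finite and $K=\bigcup_iA_i$. Let $L\in\mathbb N^K$ count the visits of one walk to the points of $K$, including the visit at time zero. Restricted to $K$, the process $(\ell^v)_{v\ge0}$ is compound Poisson, with generator
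$$\mathcal LF(\xi)=\sum_xe_K(x)\,DF(\xi,x),\qquad DF(\xi,x)=E_xF(\xi+L)-F(\xi).$$

### 2.1 The effect of a distant walk

**Lemma 5.** *Let $F:\mathbb N^K\to\mathbb R$ be bounded and monotone, and depend only on the coordinates in $A\subset K$. Then for all $\xi$ and all $x\in V$,*
$$|DF(\xi,x)|\le\max_{y\in A}g(x,y)\;|\mathcal LF(\xi)|.$$

*Proof.* Let $L^{(k)}$ count the visits at times $k,k+1,\dots$. By transience $L^{(k)}=0$ for large $k$, so
$$F(\xi+L)-F(\xi)=\sum_{k\ge0}\big[F(\xi+L^{(k)})-F(\xi+L^{(k+1)})\big].$$
All terms have the same sign, and the $k$th vanishes unless $X_k\in A$. The Markov property gives
$$DF(\xi,x)=\sum_{y\in A}g(x,y)\chi(y),\qquad\chi(y)=w_yE_y\big[F(\xi+L)-F(\xi+L^{(1)})\big].$$
Summing against $e_K$ and using (1), we get $\mathcal LF(\xi)=\sum_{y\in A}\chi(y)$. Since $\chi$ has constant sign, the lemma follows. ∎

### 2.2 A product rule for the generator

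Fix signs $\sigma_i$ and numbers $a_i,\rho_i>0$ with
$$\sum_{j\ne i}\kappa_{ij}\rho_j\le|a_i-1|\qquad\text{for all }i.\tag{5}$$
We say we are in *case (a)* if $\sigma_i(a_i-1)>0$ for all $i$, and in *case (b)* if $\sigma_i(a_i-1)<0$ for all $i$.

**Lemma 6.** *Let $F_i:\mathbb N^{A_i}\to(0,\infty)$ be bounded and monotone of sign $\sigma_i$, with $a_i|\mathcal LF_i|\le\rho_iF_i$ everywhere. Put $F=\prod_iF_i$. In case (a),*
$$\frac{\mathcal LF}{F}\le\sum_ia_i\frac{\mathcal LF_i}{F_i}.$$
*In case (b) the reverse inequality holds.*

*Proof.* Define the bounded function
$$B(\xi,x)=F(\xi)+\sum_ja_j\,DF_j(\xi,x)\prod_{l\ne j}F_l(\xi).$$
Let $\xi'=\xi+1_{\{x\}}$ if $x\in K$, and $\xi'=\xi$ otherwise. By the Markov property,
$$\sum_yp(x,y)DF_j(\xi',y)=DF_j(\xi,x)-\big(F_j(\xi')-F_j(\xi)\big).\tag{6}$$
If $x\notin K$, this gives $\sum_yp(x,y)B(\xi',y)=B(\xi,x)$.

If $x\in A_i$, only $F_i$ changes when $\xi$ is replaced by $\xi'$. Put $\Delta=F_i(\xi')-F_i(\xi)$. Then (6) gives
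$$\sum_yp(x,y)B(\xi',y)-B(\xi,x)=\Delta\prod_{l\ne i}F_l(\xi)\,\Big[1-a_i+\sum_{j\ne i}a_j\frac{DF_j(\xi,x)}{F_j(\xi)}\Big].\tag{7}$$
By Lemma 5, the sum in brackets is at most $\sum_{j\ne i}\kappa_{ij}\rho_j$ in absolute value. By (5), the bracket is therefore zero or has the sign of $1-a_i$. Since $\sigma_i\Delta\ge0$, the expression (7) is nonpositive in case (a) and nonnegative in case (b).

Let $\xi_k=\xi+L-L^{(k)}$. We have shown that $B(\xi_k,X_k)$ is a supermartingale in case (a) and a submartingale in case (b). By transience,
$$E_x|DF_j(\xi_k,X_k)|\le\|F_j\|_\infty P_x(L^{(k)}\ne0)\longrightarrow0.$$
Hence $E_xB(\xi_k,X_k)\to E_xF(\xi+L)$. In case (a) we obtain $E_xF(\xi+L)\le B(\xi,x)$, and in case (b) the reverse. Subtract $F(\xi)$ and sum against $e_K(x)$. ∎

### 2.3 Thresholds

Let $U_i\subset\mathbb N^{A_i}$ be nonempty increasing sets. Define
$$T_i(\xi)=\inf\{t\ge0:\xi+\ell^t\in U_i\},\qquad T_i=T_i(0).$$
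These are almost surely finite, because $\ell^t_x\to\infty$ for every $x$.

**Proposition 7.** *Let $\phi_i:\mathbb R\to(0,1]$ be such that $\sigma_i\phi_i$ is decreasing and $\log\phi_i$ is $\rho_i$-Lipschitz. In case (a),*
$$\mathbb E\prod_i\phi_i(T_i)\le\prod_i\mathbb E\,\phi_i(T_i/a_i).$$
*In case (b) the reverse inequality holds.*

*Proof.* By mollifying $\log\phi_i$, we may assume that $\phi_i$ is smooth. Put
$$F_i(v,\xi)=\mathbb E\,\phi_i\big(v+T_i(\xi)/a_i\big).$$
As a function of $\xi$, this is positive, monotone of sign $\sigma_i$, and depends only on the coordinates in $A_i$. Also $|\partial_vF_i|\le\rho_iF_i$.

If $\xi\in U_i$, then $F_i(v,\xi)=\phi_i(v)$ and $\mathcal LF_i(v,\xi)=0$. If $\xi\notin U_i$, condition on the first jump of $\ell^t$. With $\lambda=\operatorname{cap}(K)$, this gives
$$F_i(v,\xi)=a_i\int_v^\infty e^{-a_i\lambda(t-v)}E_{e_K}F_i(t,\xi+L)\,dt.$$
Differentiating,
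$$\partial_vF_i+a_i\mathcal LF_i=0\qquad\text{for }\xi\notin U_i.\tag{8}$$
In particular, $a_i|\mathcal LF_i|\le\rho_iF_i$ holds everywhere.

Consider
$$M_v=\prod_iF_i(v\wedge T_i,\ell^v),\qquad J_v=\{i:\ell^v\notin U_i\}.$$
From time $T_i$ on, the $i$th factor equals $\phi_i(T_i)$. The process $\ell^v$ has finite jump rate, and $F_i$ and $\partial_vF_i$ are bounded. So $M_v$ is a martingale plus the time integral of
$$\prod_{i\notin J_v}\phi_i(T_i)\cdot\Big[(\partial_v+\mathcal L)\prod_{i\in J_v}F_i\Big](v,\ell^v).$$
Apply Lemma 6 to the subfamily $J_v$, which still satisfies (5), and use (8). This drift is nonpositive in case (a) and nonnegative in case (b).

Finally, $M_0=\prod_i\mathbb E\phi_i(T_i/a_i)$, and $M_v\to\prod_i\phi_i(T_i)$ boundedly as $v\to\infty$. ∎

### 2.4 Conclusion

*Proof of Theorem 2.* Both inequalities are affine in each $f_i$. Writing $f_i=\int_0^11\{f_i>t\}\,dt$, we may assume that $f_i=1_{U_i}$ if $\sigma_i=1$, and $f_i=1-1_{U_i}$ if $\sigma_i=-1$, where $U_i$ is increasing.

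We may also assume that $A_i$ is finite and $U_i$ is nonempty. To see this, let $m$ be the sum of the laws of $\ell^u$ and $\ell^{v_i}$ on $\mathbb N^{A_i}$. Choose a compact $Q\subset U_i$ with $m(U_i\setminus Q)$ small, and finite sets $A^k\uparrow A_i$. The increasing cylinder sets
$$\{\xi:\ \xi\ge\zeta\text{ on }A^k\text{ for some }\zeta\in Q\}$$
decrease, by compactness, to a set between $Q$ and $U_i$. So they approximate $U_i$ in $m$-measure. Adding the set $\{\xi_x\ge k\}$, for a fixed $x\in A_i$, makes them nonempty at a vanishing cost. Shrinking the sets $A_i$ only decreases the $\kappa_{ij}$.

Now take
$$a_i=\sqrt{v_i/u},\qquad\rho_i=\mu_i/\sqrt u,\qquad t_i=v_i/a_i=\sqrt{uv_i}.$$
Then (5) holds and $\rho_i|t_i-u|=\mu_i\delta_i$. Note that $f_i(\ell^t)=1$ implies $\sigma_i(T_i-t)\le0$, while $f_i(\ell^t)=0$ implies $\sigma_i(T_i-t)\ge0$.

In part (a), let $\phi_i(t)=\exp(-\rho_i[\sigma_i(t-u)]_+)$. Since $\sigma_i(t_i-u)>0$,
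$$f_i(\ell^u)\le\phi_i(T_i),\qquad\phi_i(T_i/a_i)\le\hat f_i(\ell^{v_i}).$$
In part (b), let $\phi_i(t)=\exp(-\rho_i[\sigma_i(t-t_i)]_+)$. Since $\sigma_i(u-t_i)>0$,
$$f_i(\ell^{v_i})\le\phi_i(T_i/a_i),\qquad\phi_i(T_i)\le\hat f_i(\ell^u).$$
In both cases, Proposition 7 gives the result. ∎

*Proof of Theorem 1.* Take $\mu_1=\delta_2/\kappa_{12}$ and $\mu_2=\delta_1/\kappa_{12}$, so that $\eta_1=\eta_2=\eta$. Then use
$$(\eta+(1-\eta)x)(\eta+(1-\eta)y)\le xy+\eta,\qquad x,y\in[0,1].\tag{9}$$
Both sides of (9) are affine in each variable, so it suffices to check the four corners. ∎

## 3. Proof of Theorem 3

Constants in this section depend only on $d$. We use the standard Green function and Harnack estimates for simple random walk [7].

**Reductions.** By monotonicity we may assume $\varepsilon\le1/2$.

If $s$ is below a fixed constant, take $\mathcal I_2=\mathcal I$ and $\mathcal I_1$ independent. Then (4) holds whenever $A_1\subset\mathcal I^u\cap\mathcal I^u_1$, which fails with probability at most $CNe^{-cu}$. So we may assume that $s$ is large.

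It suffices to couple the five random sets appearing in (4). Each process $\mathcal I_i$ can then be completed, independently, from its conditional law. The five sets take values in a compact space, and (4) is a decreasing intersection of closed events as finite sets exhaust $A_2$. By taking weak limits, we may assume that $A_2$ is finite.

**Geometry.** Let $R=s/40$ and
$$A=\{x:d(x,A_1)\le R\}\cup A_2,\qquad\Sigma=\{x:s/2\le d(x,A_1)<s/2+1\}.$$
Choose a maximal set $\{z_1,\dots,z_M\}\subset\Sigma$ with mutual distances greater than $R$, and put $S=\bigcup_jB(z_j,R)$. Then:

- the balls $B(z_j,R/2)$ are disjoint, so $M\le CN$;
- the balls $B(z_j,10R)$ avoid $A$;
- every path from $A_1$ to $A_2$ meets $\Sigma\subset S$.

Each point of $S$ is within distance $s$ of the centre of a ball of radius $R$ contained in $A$. Hence $P_x(H_A\le s^2)\ge c$ for $x\in S$. By the Markov property, the Green function $g_A$ of the walk killed on $A$ satisfies
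$$\sum_{x\in S}g_A(z,x)\le Cs^2\qquad\text{for all }z\in S.\tag{10}$$

**Excursions.** Let $K=A\cup S$. A walk started from $e_K$ has an *initial piece*, which ends at its first visit to $S$. It then makes *excursions*, each running from the next entrance into $A$ until the following visit to $S$. A piece is infinite if that visit to $S$ never occurs. These pieces contain all the visits to $A$, and each meets at most one of $A_1,A_2$.

For $y\in A$, let $h_y(x)=P_x(H_A<\infty,X_{H_A}=y)$, and let $h_\dagger(x)=P_x(H_A=\infty)$. Let $m(y)$ be the integral under $P_{e_K}$ of the number of excursions starting at $y$. We claim that
$$s^{d-2}\sum_jh_y(z_j)\le Cm(y).\tag{11}$$

Put $b_y(z)=P_z(\widetilde H_K<\infty,X_{\widetilde H_K}=y)$. Excursions start exactly at those visits to $A$ whose preceding visit to $K$ was in $S$. By (1), the number of visits to any point of $K$ has integral one under $P_{e_K}$. Thus $m(y)=\sum_{z\in S}b_y(z)$.

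A last-exit decomposition gives $h_y(x)=\sum_{z\in S}g_A(x,z)b_y(z)$ for $x\in S$. By (10) and the symmetry of $g_A$, we get $\sum_{x\in S}h_y(x)\le Cs^2m(y)$. The Harnack inequality on the disjoint balls $B(z_j,R/2)$ now gives (11).

**Soft local times.** We use the construction of [12, Section 4]. Sample the Poisson process of labelled initial pieces. Independently, for each $y\in A\cup\{\dagger\}$, take a rate-one Poisson clock. For $y\in A$, mark its points with independent excursions from $y$.

Complete the trajectories in order of their labels. When a piece ends at $x\in S$, advance every clock $y$ at speed $h_y(x)$ until one of them reaches a new point. Its mark is the next excursion, except that if the clock is $\dagger$, the trajectory is finished. By lack of memory, the pieces have the correct law, and the waiting times $\zeta$ are independent standard exponentials, independent of the pieces. Complete the result to an interlacement process $\mathcal I$ using its conditional law.

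Let $\pi_v=\sum\zeta\,\delta_x$, summed over the steps of trajectories with label at most $v$. After these steps, clock $y$ reads $\pi_v(h_y)$, and $\mathbb E\pi_v(h_y)=vm(y)$. We claim that for $0<\delta\le1$,
$$\mathbb P\big(|\pi_v(h_y)-vm(y)|>\delta vm(y)\text{ for some }y\in A\big)\le CNe^{-c\delta^2vs^{d-2}}.\tag{12}$$
The point is to avoid a union bound over $y$.

**Proof of (12).** Partition $S$ into sets $S_j\subset B(z_j,R)$. Let $Q_j(x,\cdot)$ be the exit distribution from $B(z_j,2R)$. For $b$ in its support, put
$$q_{j,b}(x)=1_{S_j}(x)\frac{Q_j(x,b)}{Q_j(z_j,b)},\qquad Z_{j,b}=\pi_v(q_{j,b})-\mathbb E\pi_v(q_{j,b}),$$
and let $Z_j=\sum_bQ_j(z_j,b)|Z_{j,b}|$.

The Harnack inequality gives $q_{j,b}\le C$ and $h_y(b)\le Ch_y(z_j)$. Since $h_y$ is harmonic off $A$, we have $h_y1_{S_j}=\sum_bQ_j(z_j,b)h_y(b)q_{j,b}$. Together with (11), this gives, for all $y\in A$ at once,
$$|\pi_v(h_y)-vm(y)|\le C\sum_jh_y(z_j)Z_j\le Cs^{2-d}m(y)\max_jZ_j.\tag{13}$$

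Let $W$ be the contribution of one trajectory to $\pi_v(S_j)$. The trajectories meeting $S_j$ have intensity at most $Cs^{d-2}$. Between two steps from $S_j$ the walk visits $A$. From any point of $A$, it avoids $B(z_j,R)$ forever with probability at least $c$. The number of steps from $S_j$ therefore has a geometric tail, and so $E_{e_K}[W^2e^{cW}]\le Cs^{d-2}$ for small $c$.

The exponential formula for Poisson processes now yields
$$\mathbb Ee^{\pm\theta Z_{j,b}}\le e^{C\theta^2vs^{d-2}},\qquad0\le\theta\le c.$$
By Jensen's inequality in $b$, we get $\mathbb Ee^{\theta Z_j}\le2e^{C\theta^2vs^{d-2}}$. Take $\theta$ to be a small multiple of $\delta$, apply Markov's inequality, and sum over $j$. With (13), this proves (12).

**The coupling.** Let $Y_i^v$ be the set of points of $A_i$ visited by initial pieces with label at most $v$, or by the marks of clock $y$ in $[0,vm(y)]$ for some $y\in A$. The processes $Y_1$ and $Y_2$ are independent, since they use disjoint parts of a Poisson process. Outside the event in (12),
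$$Y_i^{(1-\delta)v}\subset\mathcal I^v\cap A_i\subset Y_i^{(1+\delta)v}.\tag{14}$$

Given everything so far, sample $\mathcal I_1$ and $\mathcal I_2$ independently, with $\mathcal I_i$ drawn from the conditional law of $\mathcal I$ given $Y_i$. These are independent interlacement processes. Each pair $(\mathcal I_i,Y_i)$ satisfies (14) with the same probability bound.

Take $\delta=\varepsilon/3$, so that
$$(1+\delta)(1-\varepsilon)\le1-\delta,\qquad1+\delta\le(1-\delta)(1+\varepsilon).$$
Apply (14) to $\mathcal I$ at level $u$, and to $\mathcal I_i$ at levels $(1\pm\varepsilon)u$. This gives (4). ∎

## 4. Proof of Theorem 4

### Part (a)

Constants may depend on $d$ and $u_0$. Let $v=(1-\varepsilon)u$ and $b=\lceil s^{2/d}\rceil$, and set
$$A_1=b\mathbb Z^d\cap[0,s]^d,\qquad A_2=A_1+(\lceil2s\rceil,0,\dots,0),\qquad K=A_1\cup A_2.$$
Then $n:=|A_1|\asymp s^{d-2}$, and for $x\in K$,
$$\sum_{y\in K}g(x,y)\le C(1+s^2b^{-d}+ns^{2-d})\le C.\tag{15}$$
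Summing (1) over $x\in B$ shows that $\operatorname{cap}(B)\ge c|B|$ for every $B\subset K$.

Let $Z_i$ be the number of visited points of $A_i$, and let $m=\mathbb E^uZ_i$. For $\theta\in(0,1]$ with $y:=\theta^2un\ge1$, put
$$\Lambda(t)=\mathbb E^te^{-\theta Z_1},\qquad\Gamma=\mathbb E^ue^{-\theta(Z_1+Z_2)}.$$
We need three estimates:
$$\Gamma\ge\Lambda(u)^2e^{c_1y},\tag{16}$$
$$\Lambda(v)\le\Lambda(u)e^{\theta\varepsilon un},\tag{17}$$
$$\mathbb E^ue^{-\theta(Z_1+Z_2+Z_i)}\le e^{-3\theta m+C_2y},\qquad i=1,2.\tag{18}$$

*Proof of (16).* Let $B_i$ contain each point of $A_i$ independently with probability $1-e^{-\theta}$. Then $\Lambda(u)=Ee^{-u\operatorname{cap}(B_i)}$ and $\Gamma=Ee^{-u\operatorname{cap}(B_1\cup B_2)}$. The intensity of trajectories meeting both $B_1$ and $B_2$ is
$$\operatorname{cap}(B_1)+\operatorname{cap}(B_2)-\operatorname{cap}(B_1\cup B_2)\ge P_{e_{B_1}}(H_{B_2}<\infty)\ge cs^{2-d}|B_1||B_2|,$$
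where the last step uses (1).

Reweight the law of each $B_i$ by $e^{-u\operatorname{cap}(B_i)}/\Lambda(u)$. Adding a point raises the capacity by at most one. So under the new law each point is present with probability at least $(1-e^{-\theta})e^{-u}\ge c\theta$. The two sets remain independent, and Jensen's inequality gives $\Gamma/\Lambda(u)^2\ge\exp(cus^{2-d}\theta^2n^2)$.

*Proof of (17).* Between levels $v$ and $u$, the variable $Z_1$ grows by at most the number of new visits to $A_1$. That number is independent of $\ell^v$ and has mean $\varepsilon un$. Apply Jensen's inequality.

*Proof of (18).* Let $Z=Z_1+Z_2+Z_i$ and $\Phi(t,\xi)=\mathbb EZ(\xi+\ell^{u-t})$, so that $\partial_t\Phi=-\mathcal L\Phi$. The increment $\Delta=\Phi(t,\xi+L)-\Phi(t,\xi)$ lies in $[0,2|L|]$, where $|L|=\sum_xL_x$. By (15), $E_{e_K}|L|^2\le2\sum_{x,x'\in K}g(x,x')\le Cn$. Therefore
$$\frac d{dt}\mathbb Ee^{-\theta\Phi(t,\ell^t)}=\mathbb E\Big[e^{-\theta\Phi(t,\ell^t)}E_{e_K}\big(e^{-\theta\Delta}-1+\theta\Delta\big)\Big]\le C_2\theta^2n\,\mathbb Ee^{-\theta\Phi(t,\ell^t)}.$$
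Integrate over $[0,u]$, using $\Phi(0,0)=3m$.

*The example.* Set
$$z=m-(C_2+2)\theta un,\qquad f_i=\min\{1,e^{-\theta(Z_i-z)}\},\qquad p=\mathbb E^u[f_1f_2].$$
Jensen's inequality gives $\Gamma\ge e^{-2\theta m}$. So by (18),
$$\mathbb E^u\big[e^{-\theta(Z_1+Z_2)};Z_i<z\big]\le e^{\theta z-3\theta m+C_2y}=e^{-2\theta m-2y}\le\Gamma/4.$$
Restricting to the event $\{Z_1,Z_2\ge z\}$, we obtain
$$p\ge\tfrac12e^{2\theta z}\Gamma\ge\tfrac12e^{-2(C_2+2)y}.$$
On the other hand, (16) and (17) give
$$\mathbb E^vf_1\,\mathbb E^vf_2\le e^{2\theta z}\Lambda(v)^2\le2p\,e^{2\theta\varepsilon un-c_1y}.$$

Choose $\theta=C_3\max\{\varepsilon,(un)^{-1/2}\}$ with $C_3$ large. The hypotheses ensure $\theta\le1$. Since $\theta\varepsilon un\le y/C_3$ and $y\ge C_3^2$, we get
$$\mathbb E^vf_1\,\mathbb E^vf_2\le p/4,\qquad p\ge e^{-C(1+\varepsilon^2us^{d-2})}.\tag{19}$$
This proves (a). ∎

### Part (b)

Take $k=\lceil80/p\rceil$ translates of the pair $(A_1,A_2)$, far from one another. Let $\hat A_i$ be the union of the translates of $A_i$. These two sets are at distance at least $s$, and $\hat A_1$ is covered by $Ck$ balls of radius $s$.

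Let $\Xi$ be the average of the $k$ translates of $f_1f_2$, evaluated on $\mathcal I^u$. Let $\Xi'$ be the same average, with the translates of $f_i$ evaluated on $\mathcal I_i^v$. Then $\mathbb E\Xi=p$ and $\mathbb E\Xi'\le p/4$.

Covariances of bounded local functions tend to zero as their supports separate [14, (2.15)]. So we can space the translates so that both variances are at most $2p/k$. The event (4) for $\hat A_1,\hat A_2$ implies $\Xi\le\Xi'$. By Chebyshev's inequality, its probability is at most
$$\mathbb P(\Xi\le p/2)+\mathbb P(\Xi'\ge p/2)\le\frac{8+32}{kp}\le\frac12.$$
By (19), $Ck\le1/q$ once the constant in $q$ is large enough. ∎

### Part (c)

We use an exponential tilt, as in Li and Sznitman [8]. Let $A\subset\mathbb Z^3$ be an axis-parallel segment of $n$ points, and let the $A_i$ be its singletons. Since $g(0,x)\sim3/(2\pi|x|)$, we have $\bar\kappa\sim(3/\pi)\log n$.

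By (1), $n=\sum_ye_A(y)\sum_{x\in A}g(x,y)$. The inner sum is $(1+o(1))\bar\kappa$ when $y$ is at distance at least $n/\log^2n$ from the ends. The remaining points carry equilibrium mass $O(n/\log^2n)$. Hence
$$\operatorname{cap}(A)\le(1+o(1))\,n/\bar\kappa.\tag{20}$$

Give each visit an independent standard exponential duration. Let $\tilde L$ and $\tilde\ell$ be the resulting occupation times, and put $W=\sum_xe_A(x)\tilde L_x$. Kac's moment formula [6] states that
$$E_{x_0}\prod_{j=1}^k\tilde L_{x_j}=\sum_\pi g(x_0,x_{\pi(1)})\cdots g(x_{\pi(k-1)},x_{\pi(k)}),$$
the sum being over permutations. With (1), it gives $E_{e_A}W^k=k!\operatorname{cap}(A)$ and $E_{e_A}[\tilde L_xW^k]=(k+1)!$ for $x\in A$. These moments identify an exponential and a Gamma law. So for all $\theta<1$,
$$E_{e_A}e^{\theta W}=\frac{\operatorname{cap}(A)}{1-\theta},\qquad E_{e_A}[\tilde L_xe^{\theta W}]=\frac1{(1-\theta)^2}.$$

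Choose $\beta>0$ so that $\alpha$ lies strictly between $1$ and $\beta$. Let $J$ be the half-line that has endpoint $(\alpha+\beta)/2$ and contains $\beta$. Put $f_x=\mathbb P(\tilde\ell_x\in uJ\mid\ell_x)$. This is a monotone observable on $\{x\}$, and the level $\alpha u$ is favourable for it. Chernoff's bound gives $\mathbb E^{\alpha u}f_x\le e^{-c'u}$, with $c'>0$ independent of $n$.

Let $\theta=1-\beta^{-1/2}$, and change the intensity from $uP_{e_A}$ to $ue^{\theta W}P_{e_A}$. The density of the new law is
$$\exp\Big(\theta\sum_xe_A(x)\tilde\ell_x-u\operatorname{cap}(A)\frac\theta{1-\theta}\Big).$$
Under the new law, $\tilde\ell_x/u\to\beta$ in probability for each $x\in A$ as $u\to\infty$. Changing the measure back,
$$\mathbb E^u\prod_{x\in A}f_x\ge\exp\big(-u\operatorname{cap}(A)(\sqrt\beta-1)^2-o(u)\big).$$

If (3) holds with the extra factor $\gamma$, letting $u\to\infty$ therefore gives
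$$\operatorname{cap}(A)(\sqrt\beta-1)^2\ge n\min\{c',\ \gamma(\sqrt\alpha-1)^2/\bar\kappa\}.$$
Let $n\to\infty$ using (20), and then let $\beta\to\alpha$. This gives $\gamma\le1$. ∎

## 5. The Gaussian analogue

Muirhead [10, Theorem 1.1] proved the following inequality for events with error $C\kappa/\varepsilon^2$, where $\kappa$ bounds the absolute cross-covariances. The error below answers [10, Question 1.6] affirmatively. Adding a scalar to a vector means adding it to each coordinate.

**Theorem 8.** *Let $X=(X_1,X_2)$ be a Gaussian vector split into two blocks. Suppose every covariance between the blocks is at most $\kappa$, where $\kappa>0$. For increasing measurable $[0,1]$-valued functions $f_1,f_2$ and $\varepsilon>0$,*
$$E[f_1(X_1)f_2(X_2)]\le Ef_1(X_1+\varepsilon)\;Ef_2(X_2+\varepsilon)+e^{-\varepsilon^2/(2\kappa)}.$$

*Proof.* We may assume that $X$ is centred. We may also assume that the $f_i$ are smooth with bounded derivatives. Indeed, convolution gives such a function between $f_i$ and $f_i(\cdot+\delta)$. We can apply the result to it with $\varepsilon-\delta$, and let $\delta\to0$.

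Put $\mu=\varepsilon/\kappa$ and $F_i(x)=\int_0^\infty\mu e^{-\mu t}f_i(x+t)\,dt$, so that $F_i\ge f_i$. The partial derivatives of $F_i$ are nonnegative, and their sum is $G_i=\mu(F_i-f_i)\le\mu F_i$.

Let $X^t$, $t\in[0,1]$, be the centred Gaussian vector obtained by multiplying the cross-covariances by $t$. Set
$$\psi(t)=E\prod_{i=1}^2F_i\big(X^t_i+(1-t)\varepsilon/2\big).$$
The Gaussian interpolation formula [9] gives
$$\psi'(t)\le E\Big[\kappa G_1G_2-\frac\varepsilon2(G_1F_2+F_1G_2)\Big]\le0.$$
Thus $E[f_1(X_1)f_2(X_2)]\le\psi(1)\le\psi(0)=\prod_iEF_i(X_i+\varepsilon/2)$.

With $\eta=e^{-\mu\varepsilon/2}$, we have $F_i(x+\varepsilon/2)\le\eta+(1-\eta)f_i(x+\varepsilon)$. Now apply (9). ∎

## References

1. C. Alves, S. Popov, *Conditional decoupling of random interlacements*, arXiv:1508.03405.
2. D. F. de Bernardini, C. Gallesco, S. Popov, *An improved decoupling inequality for random interlacements*, arXiv:1809.05594.
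3. A. Chiarini, Z. Liu, M. Nitzschner, *Phase transition for strongly correlated percolation models on supercritical Bernoulli clusters*, arXiv:2609.08882.
4. A. Drewitz, A. Prévost, P.-F. Rodriguez, *Geometry of Gaussian free field sign clusters and random interlacements*, arXiv:1811.05970.
5. S. Goswami, P.-F. Rodriguez, Y. Shulzhenko, *Strong local uniqueness for the vacant set of random interlacements*, arXiv:2503.14497.
6. P. J. Fitzsimmons, J. Pitman, *Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process*, Stochastic Process. Appl. 79 (1999), 117–134.
7. G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
8. X. Li, A.-S. Sznitman, *A lower bound for disconnection by random interlacements*, Electron. J. Probab. 19 (2014).
9. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991, Section 3.3.
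10. S. Muirhead, *A sprinkled decoupling inequality for Gaussian processes and applications*, Electron. J. Probab. 28 (2023), no. 107; arXiv:2302.06309.
11. S. Popov, B. Ráth, *On decoupling inequalities and percolation of excursion sets of the Gaussian free field*, arXiv:1307.2862.
12. S. Popov, A. Teixeira, *Soft local times and decoupling of random interlacements*, J. Eur. Math. Soc. 17 (2015), 2545–2593.
13. A. Prévost, *First passage percolation, local uniqueness for interlacements and capacity of random walk*, arXiv:2309.03880.
14. A.-S. Sznitman, *Vacant set of random interlacements and percolation*, Ann. of Math. 171 (2010), 2039–2087.
15. A.-S. Sznitman, *Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$*, Invent. Math. 187 (2012), 645–706.
16. A.-S. Sznitman, *Disconnection, random walks, and random interlacements*, arXiv:1412.3960.
17. A. Teixeira, *Interlacement percolation on transient weighted graphs*, Electron. J. Probab. 14 (2009), 1604–1628.
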